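# Twisted vertex algebra modules for irregular connections: Reduction to regular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin and Lentner proposed to twist the modules of a vertex algebra by a connection with an irregular singularity. They worked out the case of symplectic fermions and a pole of order two. We treat every simple $C_2$-cofinite vertex operator algebra and every connection with a diagonal Birkhoff normal form, of any pole order.

We prove that the category of twisted modules is equivalent to the category of $g$-twisted modules, where $g$ is a very general element of the coset of the formal monodromy by the exponential torus. The reason is that every irregularly twisted module extends uniquely to a larger vertex operator algebra on which this torus is inner. For a nonisotropic leading term, we deduce that every twisted module is filtered by simple Whittaker modules of the Virasoro algebra.

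## 1. Introduction

### 1.1 Twisting by a connection

Let an algebraic group act on a vertex operator algebra $V$. Feigin and Lentner [FL24] asked for a theory of the category $\mathcal C_A(V)$ of modules twisted by a connection $\mathrm d+A$ on the formal punctured disc. Iwane [Iw26] gave the general definition and proved invariance under formal gauge transformations. He also showed that a regular singularity gives the modules twisted by the monodromy.

For symplectic fermions and a pole of order two, [FL24] finds a unique simple induced module and decomposes it into Whittaker modules. For inner actions, it predicts a deformation in the style of Li's $\Delta$-operator [Li97]. Derivations of simple rational $C_2$-cofinite vertex operator algebras of CFT type are inner [Han26]. The essential case is therefore a logarithmic vertex algebra with an outer action, where in general no explicit mode algebra is available.

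We consider connections in Birkhoff normal form
$$A=\sum_{j=0}^r A_jz^{-j-1},\qquad A_j\in\mathfrak t,\tag{1.1}$$
where $\mathfrak t$ is the Lie algebra of a torus $T\subset\operatorname{Aut}V$. For a reductive group, every irregular connection with regular semisimple leading term is formally gauge equivalent to one of these. We impose no genericity on the $A_j$.

The *formal monodromy* is $e^{2\pi iA_0}$. The *exponential torus* $S$ is the smallest subtorus whose Lie algebra $\mathfrak s$ contains $A_1,\dots,A_r$.

### 1.2 Results of this article

**Theorem 6.3.** *Let $V$ be simple and $C_2$-cofinite, and let $A$ be as in (1.1). There is a simple $C_2$-cofinite conformal extension $W\supset V$, with a compatible action of $T$ in which $S$ is inner, such that:*

*(a) Restriction $\mathcal C_A(W)\to\mathcal C_A(V)$ is an equivalence.*

*(b) Together with a $\Delta$-deformation, it gives $\mathcal C_A(V)\simeq\mathcal C_{A_0/z}(W)$.*

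*(c) For all $x\in\mathfrak s$ outside countably many affine hyperplanes, $\mathcal C_A(V)$ is equivalent to the category of $g$-twisted $V$-modules, where $g=e^{2\pi i(A_0+x)}$.*

Thus $\mathcal C_A(V)$ depends only on the coset $e^{2\pi iA_0}S$. Neither the pole order nor the individual irregular coefficients matter. If $A_0\in\mathfrak s$, which holds for very general $A_r$, then $\mathcal C_A(V)$ is the category of untwisted $W$-modules. In particular, it is then the module category of a finite-dimensional algebra.

The pole order remains visible in the Virasoro action.

**Corollary 6.4.** *There is a positive definite rational quadratic form $k$ on the cocharacters of $T$ with the following property. If $r\ge1$ and $k(A_r,A_r)\neq0$, every module in $\mathcal C_A(V)$ is filtered by simple Virasoro Whittaker modules of order $r$, on whose Whittaker vectors $L_{2r}=\frac12k(A_r,A_r)$.*

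Sections 2 to 4 are preparatory. For a cocharacter $h$, we construct an extension $W\supset V$ on which $h$ is inner and which agrees with $V$ near its extremal vectors of large charge.

The central step is Section 5. After tensoring with a hyperbolic lattice algebra, $W$ arises from $V$ by inverting one commutative field. The order of this field at $z=0$ filters every graded twisted $V$-module, and each layer embeds in a $W$-module.

In Section 6 we show that an eigenvalue of $L_r$ determines this order. Each block therefore has a single layer, which is already a $W$-module. The same argument with $L_0$ applies to very general regular singularities.

Inverting a commutative field is an idea from chiral differential operators and inverse reduction [MSV99, Ad19, ADS26]. Cancelling the norm of extremal vectors by a negative lattice is modelled on the algebras of [CRW14].

We do not treat ramified connections, non-semisimple formal monodromy, or the questions on fusion and Stokes data in [FL24].

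## 2. Definitions

A vertex operator algebra has integral weights, bounded below, and finite-dimensional weight spaces. We allow negative weights, since our extensions may have them. Module means weak module.

Throughout, $V$ is simple and $C_2$-cofinite, and $T$ acts faithfully and fixes $\omega$. We write $\partial=L_{-1}$ and regard cocharacters as elements of $\mathfrak t$. A vector $u$ is *homogeneous* if it is a $T$-weight vector and has a generalized conformal weight $\Delta_u$.

### 2.1 Twisted modules

**Definition 2.1** ([Iw26]). Put $\tau=\exp\int_z^{z+z_0}A$. An *$A$-twisted module* is a space $M$ with a linear map $Y:V\to\operatorname{Hom}(M,M((z)))$ such that $Y(\mathbf 1,z)=\mathrm{id}$ and
$$z_0^{-1}\delta\!\left(\tfrac{z_1-z}{z_0}\right)Y(u,z_1)Y(v,z)-z_0^{-1}\delta\!\left(\tfrac{z-z_1}{-z_0}\right)Y(v,z)Y(u,z_1)=z^{-1}\delta\!\left(\tfrac{z_1-z_0}{z}\right)Y(Y(\tau u,z_0)v,z).$$
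It is *graded* if it has a compatible grading by the characters of $T$.

The subalgebra $V^T$ acts untwisted, and
$$Y(\partial u,z)=\partial_zY(u,z)-Y(Au,z).\tag{2.1}$$
For a cocharacter $h$, passing to $Y(z^hu,z)$ adds $h/z$ to $A$. If $A=A_0/z$, then $Y(z^{-A_0}u,z)$ is an $e^{2\pi iA_0}$-twisted vertex operator. This fixes our convention for the monodromy.

Two standard facts keep their usual proofs. The submodule generated by $v$ is spanned by the vectors $u_{(j)}v$. Since $V$ is simple, $Y(u,z)v\ne0$ whenever $v\neq0$ and $u\ne0$ is homogeneous.

**Lemma 2.2.** *Let $G$ be an operator on $M$ with $[G,Y(u,z)]=Y(A_ru,z)$, and put $H=L_r+G$. If $r\ge1$, each generalized eigenspace of $H$ is a submodule. If $r=0$, so is their sum over any coset of $\mathbb Z$.*

We call these submodules *blocks*. We allow $A_r=0$ here.

*Proof.* By (2.1),
$$[H,Y(u,z)]=z^{r+1}\partial_zY(u,z)-\sum_{j<r}z^{r-j}Y(A_ju,z)+\sum_{j=0}^r\binom{r+1}{j+1}z^{r-j}Y(L_ju,z).$$
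For $r\geq1$, every term raises the order in $z$, except $Y(L_ru,z)$, which lowers the weight of $u$. So $\operatorname{ad}H$ is $z$-adically nilpotent on $Y(u,z)$. For $r=0$, every mode of a homogeneous vector has an integral $\operatorname{ad}H$-eigenvalue. ∎

### 2.2 Orders of vertex operators

Let $o(u,v)$ be the lowest power of $z$ in $Y(u,z)v$. Its coefficient is the *leading product* of $u$ and $v$.

**Lemma 2.3.** *(a) Suppose $u_{(j)}u'=0$ for $j>j_0$. In an untwisted module,*
$$o(u_{(j)}u',v)\ge o(u,v)+o(u',v)-(j_0-j).$$
*For $j=j_0$ and homogeneous $u$, this also holds in twisted modules.*

*(b) Suppose $p_{(j)}p'$ are the modes of an untwisted intertwining operator $\mathcal Y$ with integral powers, and vanish for $j>j_0$. Then*
$$o(u,p_{(j)}p')\ge o(u,p)+o(u,p')-(j_0-j).$$

*Proof.* (a) For $l=j_0+1$, the Jacobi identity gives
$$(z_1-z)^lY(u,z_1)Y(u',z)v=(-z+z_1)^lY(u',z)Y(u,z_1)v.$$
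This series has order at least $o(u,v)$ in $z_1$ and at least $o(u',v)$ in $z$. At $z_1=z+z_0$ it equals $z_0^lY(Y(\tau u,z_0)u',z)v$. Take the coefficient of $z_0^{j_0-j}$.

(b) For $l=-o(u,p)$ and $m\ge-o(u,p')$, the Jacobi identity gives
$$\operatorname{Res}_{z_1}z_1^m(z_1-z)^lY(u,z_1)\mathcal Y(p,z)p'=0.$$
Use descending induction on $j$. ∎

### 2.3 Finiteness

Fix a finite set $U$ of homogeneous vectors spanning $V/C_2(V)$. Li [Li05] proves that $U$ generates $V$. His decreasing filtration $\mathrm{Li}^p$ meets any given weight space trivially for large $p$, and its associated graded is generated by $V/C_2(V)$ as a differential algebra. Derivatives of these generators are nilpotent. Hence
$$\sum_{u\in U,\ m\ge m_0}u_{(-m)}V\quad\text{has finite codimension for every }m_0.\tag{2.2}$$

For $u'\in U$, $v$ in an untwisted module, and $p\ge-o(u',v)$, the Jacobi identity gives
$$\sum_{i\ge0}\binom pi z^{p-i}Y(u'_{(i-m)}u,z)v=\operatorname{Res}_{z_1}z_1^p(z_1-z)^{-m}Y(u',z_1)Y(u,z)v.\tag{2.3}$$
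We use (2.2) and (2.3) for inductions on the weight, as in [Zhu96].

**Lemma 2.4.** *Fix $v$ and a cocharacter, possibly zero, with eigenvalues $q_u$. Then $\ell(u)=o(u,v)+\Delta_u-q_u$ is bounded below on homogeneous vectors.*

*Proof.* The right side of (2.3) has order at least $o(u,v)$. So for all large $m$, independently of $u$, the number $\ell(u'_{(-m)}u)$ is at least the minimum of $\ell(u)$ and the $\ell(u'_{(i-m)}u)$ with $i\ge1$. These vectors have smaller weight. Apply (2.2). ∎

In particular, every vector is killed by all modes that lower the weight sufficiently. For modules with this property, [MNT10] proves the following. They form the module category of a finite-dimensional algebra. The operator $L_0$ is locally finite, with eigenvalues in finitely many sets $\Delta+\mathbb N$. Finitely generated modules have finite length and finite-dimensional weight spaces.

## 3. Vectors of large charge

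Fix a cocharacter $h\ne0$ and call its eigenvalue $q$ the *charge*. In this section, modules are graded and untwisted with integral generalized weights, unless stated otherwise. Since $T$ is a torus, the socle of such a module of finite length is a sum of graded submodules that are simple as ungraded modules.

### 3.1 Depth

Let $Q$ have finite length and let $n\in\mathbb Z$. By Lemma 2.4, $\Delta-nq$ has a minimum $m_Q(n)$ on $Q$. The *$n$-depth* of a homogeneous vector is $\Delta-nq-m_Q(n)$.

Write $V(n,j)$ for the part of $V$ of $n$-depth $j$, and fix homogeneous vectors $0\ne x_n\in V(n,0)$. We write
$$Y(z^{-nh}u,z)=\sum_ju_{[j]}z^{j-\Delta_u},$$
so that $u_{[j]}$ raises the $n$-depth by $j$.

Call $v$ *$(n,d)$-bounded* if $o(u,v)\ge nq_u-d$ for all $u\in U$. A bound on the $n$-depth gives such a bound $d$, independently of $n$. The converse also holds.

**Lemma 3.1.** *For all $d,j$ there is $D$ such that, for every $n$, every simple $Q$, and every nonzero homogeneous $(n,d)$-bounded $v\in Q$:*

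*(a) The part of $Q$ of $n$-depth $j$ is spanned by vectors $u_{(i)}v$ with $\Delta_u\le D$.*

*(b) The $n$-depth of $v$ is at most $D$.*

*Proof.* Take $p=d-nq_{u'}$ in (2.3). Its right side involves only modes $u'_{[i]}$ with $i\ge m+\Delta_{u'}-d-1$. For large $m$, independently of $n$, it therefore has no component of depth $j$. Now (2.2) and induction on the weight give (a). The coefficients in this reduction are polynomials in $n$.

By (a) for $j=0$, a mode of some homogeneous $u$ of bounded weight sends $v$ to a nonzero vector of depth $0$. Thus $o(u,v)=nq_u-\Delta_u-\operatorname{depth}(v)$. Since $U$ generates $V$, Lemma 2.3(a) bounds $o(u,v)-nq_u$ below. This gives (b). ∎

Combining this with Lemma 2.3(b) gives:

**Corollary 3.2.** *Let $Q$ be simple. If nonzero homogeneous vectors $x\in V$ and $v\in Q$ have bounded $n$-depth and $n'$-depth respectively, their leading product has bounded $(n+n')$-depth. The bound is independent of $n,n'\in\mathbb Z$.*

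### 3.2 Negligible modules

Put $\delta_Q(n)=m_Q(n)-m_V(n)$ and $o_n(v)=o(x_n,v)-nq_v$. A module is *negligible* if $o_n(v)\to\infty$ as $n\to+\infty$ for every homogeneous $v$.

**Lemma 3.3.** *A module is negligible if and only if $\delta_Q(n)\to\infty$ for all its simple subquotients $Q$. There is a constant $C\ge0$ such that a simple module $Q$ is negligible as soon as $\delta_Q(n)>C$ for one $n\ge1$.*

*Proof.* In any module $Q$ of finite length, comparing weights gives $o_n(v)\ge\delta_Q(n)-\Delta_v$. If $Q$ is simple and $x$ has bounded $n$-depth, Corollary 3.2 gives
$$o(x,v)=\delta_Q(n)+nq_v+O(1).$$
This proves the first claim.

Now take $v$ of lowest weight and apply Lemma 2.3(a) to the leading product of $x_n$ and $x_{n'}$. We obtain
$$\delta_Q(n+n')\ge\delta_Q(n)+\delta_Q(n')-C.$$
The constant is independent of $Q$, because there are finitely many lowest weights. Iterating proves the second claim. ∎

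**Definition 3.4.** A *localization of $V$ along $h$* is a simple $C_2$-cofinite conformal extension $W\supset V$ with a compatible $T$-action, such that $W/V$ is negligible and $h=J_{(0)}$ for some $J\in W_1^T$.

The first condition says that, for each $D$, the algebra $V$ contains all vectors of $W$ of $n$-depth at most $D$ once $n$ is large.

**Example 3.5.** The triplet algebra $\mathcal W(p)$ is the kernel of the short screening operator on $V_{\mathbb Z\alpha}$, where $(\alpha,\alpha)=2p$ [AM08]. For weight reasons, it contains the Fock space of $e^{-m\alpha}$ up to level $2m$. So $V_{\mathbb Z\alpha}$ is a localization, with $J=-\alpha/2p$.

### 3.3 Existence of localizations

For a module $F$ and $f\in F$, put $Y(f,z)v=e^{z\partial}Y(v,-z)f$ for $v\in V$. Setting products within $F$ to zero makes $V\oplus F$ a vertex algebra.

**Lemma 3.6.** *There is a module $F\supset V$ of finite length, with $F/V$ negligible, and a vector $J\in F^T$ of weight $1$ with $J_{(0)}u=hu$ for all $u\in V$.*

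*Proof.* Consider $\bigoplus_j\prod_{n\ge1}V(n,j)$. On the $n$-th factor, let $u$ act by $Y(z^{-nh}u,z)$ and let a variable $a$ act by $n$. This is a $(-ah/z)$-twisted module over $\mathbb C[a]$.

Let $\mathcal M=\bigoplus_j\mathcal M_j$ be the submodule generated by $(x_n)_n$. It is also graded by $T$-weights relative to the $x_n$. By the reduction in Lemma 3.1(a), each $\mathcal M_j$ is finitely generated over $\mathbb C[a]$.

Let $K$ be a field over $\mathbb C[a]$ and $\varphi:\mathcal M_0\to K$ a $\mathbb C[a]$-linear map. Define $L(\varphi)$ as the quotient of $\mathcal M\otimes K$ by the largest depth-graded submodule on which $\varphi$ vanishes. Then $\dim L(\varphi)_j$ is the rank of a matrix whose entries are linear in $\varphi$. A nonzero homogeneous functional on $V(n,0)$ gives $\varphi_n$ at $a=n$, with $L(\varphi_n)=V$.

Take the Zariski closure of the points $(n,\varphi_n)$ in $\operatorname{Spec}\operatorname{Sym}_{\mathbb C[a]}\mathcal M_0$. Choose an irreducible component $Z$ on which $a$ is nonconstant. The points $(n,\varphi_n)$ lying in $Z$ are dense in it. Choose one where $a:Z\to\mathbb A^1$ is smooth and the ranks for $j\le C$ are maximal. Through it runs a formal arc
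$$\varphi:\mathcal M_0\to\mathbb C[[\epsilon]],\qquad a=n+\epsilon.$$
Over $\mathbb C((\epsilon))$ we have $\dim L(\varphi)_j=\dim V(n,j)$ for $j\le C$.

Let $\widetilde F_j\subset L(\varphi)_j$ consist of the $v$ with $\varphi(\pi v)\in\mathbb C[[\epsilon]]$ for all products $\pi$ of modes of total degree $-j$. These are $\mathbb C[[\epsilon]]$-lattices, and their sum $\widetilde F$ is stable under all modes. After the gauge transformation $z^{nh}$, it is $(-\epsilon h/z)$-twisted.

Thus $\overline F=\widetilde F/\epsilon\widetilde F$ is untwisted. The image of $\mathcal M$ in it is $L(\varphi_n)=V$, and $\overline F_j=V(n,j)$ for $j\le C$. We shift the $T$-grading to agree with that of $V$.

Every nonzero depth-graded submodule of $\overline F$ meets $\overline F_0\subset V$. Hence the module endomorphism given on $\overline F_j$ by $L_0-nh-m_V(n)-j$ is locally nilpotent. Every simple subquotient $Q$ of $\overline F/V$ therefore has $\delta_Q(n)>C$, and is negligible by Lemma 3.3.

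Lift the vacuum to $\widetilde{\mathbf 1}\in\widetilde F$, respecting both gradings, and write $\partial\widetilde{\mathbf 1}=\epsilon\widetilde J$. By (2.1),
$$\partial_z\big(e^{-z\partial}Y(u,z)\widetilde{\mathbf 1}\big)=-\epsilon\,e^{-z\partial}\big(Y(u,z)\widetilde J+z^{-1}Y(hu,z)\widetilde{\mathbf 1}\big).$$
Take the residue, divide by $\epsilon$, and reduce modulo $\epsilon$. The image $J$ of $\widetilde J$ satisfies $J_{(0)}u=hu$. Let $F\subset\overline F$ be generated by $\mathbf 1$ and $J$. ∎

To multiply elements of $F$, we let them act on
$$X=\bigoplus_{j\ge0}X_j,\qquad X_j=\prod_{n\ge1}V(n,j)\Big/\bigoplus_{n\ge1}V(n,j).$$
In bounded $n$-depth, $F$ and $V$ coincide for large $n$. So each homogeneous $f\in F$ defines a field $f(z)=\sum_jf_{[j]}z^{j-\Delta_f}$ on $X$, local with respect to the fields of $V$.

**Lemma 3.7.** *Any two fields $f(z),g(z)$ with $f,g\in F$ are mutually local.*

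*Proof.* Put $R=(z-w)^e[f(z),g(w)]$. We first show that, for any $D$, the components $X_0\to X_j$ of $R$ with $j\le D$ vanish for large $e$.

Consider the form $\Phi(v^*\otimes x\otimes v)=\langle v^*,Y(x,1)v\rangle$. We measure $x$ and $v$ by their $n$-depth, and the functional $v^*$ by its $2n$-depth. Let $\psi$ be a rational function with poles in $\{0,1,\infty\}$. Let $f_p[\psi]$ be the residue at $p$ of the field of $f$ times $\psi(z)(z(z-1))^{-nq_f}$. For $p=0,1,\infty$ it acts on $v,x,v^*$ respectively. It lowers the depth by at least $\operatorname{ord}_p\psi-O(1)$, uniformly in $n$.

On vectors of bounded depth and for large $n$, the Jacobi identity of $V\oplus F$ says that $\Phi\circ\sum_pf_p[\psi]=0$. The same holds for $g$. Operators at different points commute, so the expressions
$$\Phi_p(\psi(z)\psi'(w))=\Phi\big([f_p[\psi],g_p[\psi']]\,(v^*\otimes x_n\otimes v)\big)$$
satisfy $\Phi_0+\Phi_1+\Phi_\infty=0$.

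Let $v$ be homogeneous of depth $0$, and let $v^*$ have depth at most $D'$. There is $l>0$, depending only on $f,g,D'$, such that $\Phi_p$ vanishes when $\operatorname{ord}_p\psi+\operatorname{ord}_p\psi'\ge l$. Test this on
$$(z-w)^{3l}(z-1)^{-2l}z^iw^j.$$
With $s=3l+i+j$, its total orders at $0,1,\infty$ are at least $s,l,2l-s$. If $s\ge l$, then $\Phi_0$ vanishes on it directly. Otherwise $\Phi_1$ and $\Phi_\infty$ vanish, so $\Phi_0$ vanishes again.

Powers of $z-1$ and $w-1$ are units at the origin, and can be removed by finite linear combinations of these identities. Thus, for $e=3l$, each coefficient $v'$ of $Rv$ satisfies $\langle v^*,Y(x_n,1)v'\rangle=0$ for large $n$. Choose $D'$ by Corollary 3.2. Then $v'=0$ whenever its depth is at most $D$.

Next, there is $e_0$, independent of $e$, such that
$$(\zeta-z)^{e_0}(\zeta-w)^{e_0}[u(\zeta),R]=0\qquad(u\in U).$$
For $v\in X_0$, it follows that the component of $Rv$ of least depth is killed by $u_{[-i]}$ for all $i>2e_0$. By Lemma 3.1(b), its depth is bounded independently of $e$. Taking this bound for $D$, we get $RX_0=0$.

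The last displayed identity also shows that $\ker R$ is stable under $V$. By Lemma 3.1(a), $X_0$ generates $X$. Hence $R=0$. ∎

**Proposition 3.8.** *A localization of $V$ along $h$ exists.*

*Proof.* The mutually local series $z^{aq_f}f(z)$ generate a $T$-graded vertex algebra $\widetilde W$ over $\mathbb C$. Here we use the local systems of [Li96], and adjoin a formal commuting factor $z^{a\chi(h)}$ for each character $\chi$. The map $F\to\widetilde W$ is $V$-linear and embeds $V$ as a subalgebra. The operator $\omega_{(0)}$ is the translation operator, since this holds on generators.

Let $F^{(l)}$ be spanned by products of $l$ elements of $F$. By Lemma 2.3(b), $o_n$ is bounded below as $n\to+\infty$ on each homogeneous vector of $\widetilde W$. Apply the same lemma to the intertwining operator
$$F/V\times F^{(l)}\longrightarrow F^{(l+1)}/F^{(l)}.$$
It shows that $F^{(l+1)}/F^{(l)}$ is negligible. Hence so is $\widetilde W/V$.

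Again by Lemma 2.3(b), the homogeneous vectors with $o_n\to\infty$ span a proper ideal. Let $W$ be the quotient. It has no nonzero negligible submodule, so its socle as a $V$-module is $V$. Thus $W$ is simple, and it has finite length because it embeds in the injective hull of $V$.

Every simple constituent $Q$ is $C_2$-cofinite. Indeed, homogeneous vectors of its contragredient that annihilate $C_2(Q)$ are $(0,d)$-bounded for a fixed $d$, and Lemma 3.1(b) applies. So $W$ is $C_2$-cofinite.

Finally, $J_{(0)}-h$ and the nilpotent part of $L_0$ are graded $V$-endomorphisms of $W$ that kill $V$. Their images are negligible, hence zero. ∎

## 4. Inner actions

Let $W$ be simple and $C_2$-cofinite with a faithful $T$-action. Call a subspace of $\mathfrak t$ *inner* if there is a linear map $x\mapsto J^x\in W_1^T$ on it with $J^x_{(0)}=x$.

### 4.1 The $\Delta$-deformation

For $B$ of the form (1.1), with values in an inner subspace, put
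$$\mathsf D_B(z)=\sum_{n\ge1}\frac1{n!}J_{(n)}^{\,B^{(n-1)}(z)}.$$
This operator lowers weights, so its exponential is defined. The next lemma is the construction of [Li97], in the form anticipated in [FL24].

**Lemma 4.1.** *Replacing $Y(u,z)$ by $Y(e^{-\mathsf D_B}u,z)$ is an isomorphism $\mathcal C_A(W)\to\mathcal C_{A+B}(W)$.*

*Proof.* The commutator formula in $W$ gives
$$[\mathsf D_B(z),Y(u,z_0)]=Y\Big(\big(\mathsf D_B(z+z_0)+\textstyle\int_z^{z+z_0}B\big)u,z_0\Big).$$
The two summands on the right commute. Exponentiating gives
$$Y(e^{-\mathsf D_B(z+z_0)}u,z_0)\,e^{-\mathsf D_B(z)}=e^{-\mathsf D_B(z)}\,Y\big(e^{\int_z^{z+z_0}B}u,z_0\big).$$
This transforms one Jacobi identity into the other. ∎

The currents satisfy the usual relations only modulo $\mathfrak n=\mathbb C[\partial]W^T_{<0}$. Put $\mu=-\lambda-\partial$. The bracket $[J^x{}_\lambda J^y]$ vanishes at $\lambda=0$ and, by skew-symmetry, at $\mu=0$. Since $\ker\partial=\mathbb C\mathbf 1$,
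$$[J^x{}_\lambda J^y]=k(x,y)\lambda+\lambda\mu\,\Omega(\lambda),\qquad\Omega\in W^T_{<0}[\lambda].\tag{4.1}$$
Likewise, $J^x_{(0)}\omega=0$ gives $L_1J^x\in\mathbb C\mathbf 1+\mathfrak n$ and $J^x_{(1)}\omega\in J^x+\mathfrak n$. For some linear form $\rho$, we therefore have, modulo $\mathfrak n[z^{-1}]$,
$$e^{-\mathsf D_B}J^x\equiv J^x-k(B,x),\qquad e^{-\mathsf D_B}\omega\equiv\omega-J^B+\tfrac12k(B,B)+\rho(B').\tag{4.2}$$

### 4.2 Virasoro eigenvalues

**Lemma 4.2.** *Suppose that $\mathfrak t$ is inner. On all modules in $\mathcal C_A(W)$, the operator $L_r+J^{A_r}_{(0)}$ is locally finite with eigenvalues in a fixed set $\Sigma$. If $r\ge1$, then $\Sigma$ is one point. If $r=0$, it is a translate of a countable set $\Sigma_0=\Sigma_0+\mathbb Z$ independent of $A$.*

*Proof.* By Lemma 4.1, any $M\in\mathcal C_A(W)$ is the deformation of an untwisted module. By (4.2), our operator is $H_0+e+H_1$ in terms of untwisted modes. Here
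$$H_0=L_r-\sum_{j<r}J^{A_j}_{(r-j)},$$
the scalar $e$ is independent of $M$, and $H_1$ is a finite sum of modes of $W^T_{<0}$.

For $y\in W^T_{<0}$, write $Y(y,z)=\sum_my_mz^{-m-p\Delta_y}$. Choose $p\ge1$ so large that $H_1$ involves only positive indices. The commutator of modes of indices $m,m'$ involves only indices at least $m+m'$.

Let $v\ne0$, and suppose that the largest index $d$ of a mode not killing $v$ is positive, say $y_dv\ne0$. All modes of index greater than $d$ kill $y_dv$. So do those of index $d$, because
$$y'_dy_dv=(y'_{(-1)}y)_{2d}v=0.$$
By descent, the common kernel of all modes of positive index is nonzero.

Commutators with $L_i$ and $J^x_{(i)}$ for $i\ge0$ do not lower the index. So $H_0$ preserves this kernel, and $H_1$ vanishes on it. For $r\ge1$, the operator $H_0$ lowers weights and is locally nilpotent. For $r=0$, it is $L_0$. Take $\Sigma=\{e\}$ or $\Sigma=e+\Sigma_0$ respectively, where $\Sigma_0$ consists of all integer translates of weights of $W$-modules.

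Every nonzero $M$ now has an eigenvector with eigenvalue in $\Sigma$. By Lemma 2.2, the sum of the corresponding generalized eigenspaces is a submodule. Applying the same argument to the quotient shows that it is all of $M$. ∎

### 4.3 A lattice subalgebra

Write $E^\pm(\alpha,z)=\exp\big(-\sum_{\pm n>0}\alpha_{(n)}z^{-n}/n\big)$. The use of spectral flow below follows [Li97, DM06]. Negative weights require an additional normalization of the current.

**Lemma 4.3.** *Let the cocharacter $h\ne0$ be inner. Then $k=k(h,h)$ is positive and rational. One can choose a current $J$ for $h$ with $[J{}_\lambda J]=k\lambda$, an integer $N>0$, and a $T$-homogeneous bijection $\sigma:W\to W$ such that:*

*(a) The $(n+N)$-depth of $\sigma v$ equals the $n$-depth of $v$.*

*(b) For $\alpha=NJ$, the vectors $e^{m\alpha}=\sigma^m\mathbf 1$ generate an even lattice algebra $V_{\mathbb Z\alpha}$, and*
$$Y(e^{m\alpha},z)=\sigma^mz^{m\alpha_{(0)}}E^-(m\alpha,z)E^+(m\alpha,z).$$

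*Proof.* Start with any current $J$. The fields $Y_n(u,z)=Y(z^{nh}e^{n\mathsf D_{h/z}}u,z)$ define an action of $\mathbb Z$ on untwisted modules. There are finitely many simple modules, so for some $N>0$ there is a bijection $\sigma$ of $W$ with
$$Y(u,z)\sigma=\sigma Y_N(u,z).$$
By Schur's lemma it is $T$-homogeneous.

By (4.1), $Y_N(J,z)-Y(J,z)-Nk/z$ is a total derivative. Also, $L_0+Nh$ is a grading operator for $Y_N$. Hence, for a scalar $w_0$,
$$h\sigma=\sigma(h+Nk),\qquad L_0\sigma=\sigma(L_0+Nh+w_0).$$
This gives (a) and $Nk\in\mathbb Z$.

If $k<0$, the weights of $\sigma^m\mathbf 1$ tend to $-\infty$. If $k=0$, then $\sigma$ maps the space of charge $q$ onto itself and shifts its weights by $Nq+w_0$. This forces $Nq+w_0=0$ for all charges, so $h=0$. Hence $k>0$.

We now remove $\Omega$ from (4.1). Let $I^i$ be spanned by iterated products of $J$ and homogeneous vectors $y^j\in W^T_{<0}$ with $\sum_j|\Delta_{y^j}|\ge i$. This filtration is multiplicative.

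By reordering modes, $I^i$ is spanned by monomials in creation modes, with the factors $y_{(-1)}$ on the right. Each such factor lowers the weight, so their number is bounded. Every other $y$-factor raises Li's filtration. Thus $I^i$ meets any given weight space trivially for large $i$.

Suppose $\Omega\in I^i[\lambda]$ with $i\ge1$. The quotient $I^i/I^{i+1}$ is a Heisenberg module of level $k\ne0$ with $J_{(0)}=0$. It is therefore a space of differential polynomials in $J$, with coefficients in a $\mathbb C[\partial]$-module. On it,
$$[J{}_\lambda y]=k\lambda\,y^\sharp(\lambda),\qquad y^\sharp(\lambda)=\sum_n\lambda^n\frac{\partial y}{\partial(\partial^nJ)}.$$
Skew-symmetry makes $\Omega$ a $2$-form in the variational complex, see [BDK09]. The Jacobi identity, divided by $k\lambda_1\lambda_2(\lambda_1+\lambda_2+\partial)$, says that this form is closed. Contraction with the Euler vector field commutes with $\partial$, so it is exact:
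$$\Omega(\lambda)=k\big(y^\sharp(\lambda)-y^\sharp(\mu)\big)$$
for some $y$ of weight $0$.

Lift $y$ to $I^i$ and replace $J$ by $J+\partial y$. This keeps $J_{(0)}$ and $k$, and replaces $\Omega$ by
$$\Omega-\lambda^{-1}[J{}_\lambda y]+\mu^{-1}[J{}_\mu y]+[y{}_\lambda y]\in I^{i+1}[\lambda].$$
After finitely many steps, $\Omega=0$.

Construct $\sigma$ again for this current, with $N$ even. Both $\sigma^{-1}\partial\sigma$ and $\partial+\alpha_{(-1)}$ are translation operators for $Y_N$ of weight one, so they agree by Schur's lemma. Skew-symmetry now gives
$$Y(\sigma^m\mathbf 1,z)u=e^{z\partial}\sigma^mY_{mN}(u,-z)\mathbf 1=\sigma^mz^{m\alpha_{(0)}}E^-(m\alpha,z)E^+(m\alpha,z)u.$$
These are the lattice vertex operators, and $(\alpha,\alpha)=N^2k$ is even. ∎

## 5. Structure of twisted representations

Let $W$ be a localization of $V$ along $h$, with $J,N,\sigma,\alpha$ as in Lemma 4.3. By part (a) of that lemma, every $f\in W$ satisfies $\sigma^mf\in V$ for large $m$. Replacing $N$ by a multiple, we may assume $e^\alpha\in V$.

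### 5.1 A commutative field

Let $\Gamma=\mathbb Zb\oplus\mathbb Zb'$ with $(b,b)=(b',b')=0$ and $(b,b')=1$. Every $V_\Gamma$-module is a direct sum of copies of $V_\Gamma$ [DLM97]. So tensoring with $V_\Gamma$ identifies twisted modules over $V$ and $W$ with twisted modules over
$$\mathbf V=V\otimes V_\Gamma\quad\text{and}\quad\mathbf W=W\otimes V_\Gamma.$$
Put
$$\beta=b'-\tfrac12(\alpha,\alpha)b,\qquad c=\alpha+\beta,\qquad\xi=e^\alpha\otimes e^\beta\in\mathbf V.$$
Then $(c,c)=0$ and $(b,c)=1$. The lattice $\Gamma'=\mathbb Zb\oplus\mathbb Zc$ is again unimodular, so
$$\mathbf W=V_{\Gamma'}\otimes\mathbf C,$$
where $\mathbf C$ is the commutant.

Let $\mathbf K$ be generated by $\xi^{\pm1}$ and $\mathbf C$, and put $\mathbf K_+=\mathbf K\cap\mathbf V$. The vector $\xi$ is central in $\mathbf K$. The kernel of $c_{(0)}$ is
$$\mathbf W^0=\mathbb C[b_{(-1)},b_{(-2)},\dots]\otimes\mathbf K.$$
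On it, each $\xi_{(i)}$ with $i\ge0$ lowers the polynomial degree in $b$. Put $\mathbf V^0=\mathbf V\cap\mathbf W^0$. The algebra $\mathbf V$ is generated by $\mathbf V^0$ and $e^{\pm b}$.

**Lemma 5.1.** *We have $\mathbf K=\mathbf K_+[\xi^{-1}]$. For $u\in\mathbf W^0$ and large $m$, the vector $\xi_{(-1)}^mu$ lies in the subalgebra $\mathbf P$ generated by $b$ and $\mathbf K_+$. The algebra $\mathbf W$ is generated by $\mathbf V$ and $\xi^{-1}$.*

*Proof.* On $\mathbf K$, the operator $\xi_{(-1)}$ equals $\sigma\otimes e_\beta$, where $e_\beta$ is the lattice shift. Its large powers send any vector into $\mathbf V$. This gives the first claim, and hence the third. The second follows because $\operatorname{ad}\xi_{(-1)}$ is locally nilpotent on polynomials in the modes of $b$. ∎

### 5.2 The filtration by order

Let $\chi_0$ be the $T$-weight of $e^\alpha$, and put $\kappa=-\chi_0(A_0)/N$.

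**Proposition 5.2.** *Every graded $M\in\mathcal C_A(V)$ has a functorial, exhaustive, decreasing filtration by graded submodules $M_\nu$, $\nu\in\mathbb Z$. It restricts to the corresponding filtration on each graded submodule, and has the following properties.*

*(a) There are functorial $V$-maps $\iota:M_\nu\to\widehat M_\nu$ to graded $A$-twisted $W$-modules on which $J_{(0)}-h=\kappa+\nu/N$. The kernel is $M_{\nu+1}$, the image generates $\widehat M_\nu$ over $W$, and the cokernel $Q$ satisfies $Q=Q_{\nu+1}$.*

*(b) Every graded $A$-twisted $W$-module is a direct sum of modules on which $J_{(0)}-h=\kappa+\nu/N$ for some $\nu$. Such a summand satisfies $M=M_\nu$, and $\iota$ is an isomorphism of $W$-modules.*

*(c) If $M$ is finitely generated, the filtration is finite.*

*Proof.* **The filtration.** Decompose $\mathbf M=M\otimes V_\Gamma$ into eigenspaces $\mathbf M^l$ of $Nh+\beta_{(0)}$. The coefficients of $\xi(z)=Y(\xi,z)=\sum_j\xi_jz^j$ commute and preserve each $\mathbf M^l$. Moreover,
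$$[b_{(n)},\xi(z)]=z^n\xi(z),\qquad\xi(z)e_b=-z\,e_b\,\xi(z).\tag{5.1}$$
Define
$$\mathbf M^l_\nu=\{v\in\mathbf M^l:\ \text{for each }j<\nu+l,\text{ some power of }\xi_j\text{ kills }v\}.$$
Each $\operatorname{ad}\xi_j$ is nilpotent on each field of $\mathbf V^0$, so $\mathbf M^l_\nu$ is stable under $\mathbf V^0$. By (5.1), $e_b\mathbf M^l_\nu=\mathbf M_\nu^{l+1}$. Hence $\bigoplus_l\mathbf M^l_\nu$ is a $\mathbf V$-submodule, and has the form $M_\nu\otimes V_\Gamma$. The filtration is exhaustive because $\xi(z)$ is a field.

**The module $\widehat M_\nu$.** Put
$$\mathbf N=\bigoplus_l\mathbf N^l,\qquad\mathbf N^l=\mathbf M_\nu^l[\xi_{\nu+l}^{-1}],$$
and let $\iota$ be the natural map to it. The fields of $\mathbf K_+$ act on $\mathbf N$ because they commute with $\xi$. By (5.1), so do $e_b$ and the modes of $b$. The positive modes of $b$ remain locally nilpotent.

A Laurent series with nilpotent coefficients below an invertible one has a unique multiplicative factorization [CC94]. Apply this to the commuting operators $\xi_j$, vector by vector. On $\mathbf N^l$ we obtain
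$$\xi(z)=e_c\,z^{\nu+l}\exp\Big(\sum_{n>0}\frac{c_{-n}}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{c_n}nz^{-n}\Big).$$
These operators commute, and $e_c$ is invertible. The $c_n$ with $n>0$ are locally nilpotent, and almost all of them kill any given vector.

By (5.1) and uniqueness, $[b_{(m)},c_n]=m\delta_{m+n,0}$ and $[b_{(m)},e_c]=\delta_{m,0}e_c$. Also, $e_b$ anticommutes with $e_c$ and commutes with $c_n$ for $n\ne0$. With $c_0=\nu+l$, the lattice formulas therefore define an action of $V_{\Gamma'}$ on $\mathbf N$.

On $V_{\Gamma'}$, an element $x\in\mathfrak t$ acts by $\chi_0(x)b_{(0)}$. The deformation of Lemma 4.1 with these currents makes the action $A$-twisted. It leaves the fields of $b$, $e^{\pm b}$ and $\xi^{\pm1}$ unchanged, and gives
$$c_{(0)}=\nu+l-\chi_0(A_0).\tag{5.2}$$

Since $\xi(z)$ is now invertible, the action of $\mathbf K_+$ extends to $\mathbf K$ by
$$Y(p,z)=\xi(z)^{-m}Y(\xi^mp,z)\qquad(m\gg0).$$
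For $p\in\mathbf C$, we have $b_{(n)}(\xi^mp)=m\delta_{n,0}\,\xi^mp$ for $n\ge0$. So $Y(\xi^mp,z)$ has the same relations with $b_{(n)}$ and $e_b$ as $\xi(z)^m$. It follows that $Y(p,z)$ commutes with $V_{\Gamma'}$.

Thus $\mathbf N$ is a graded twisted module over $V_{\Gamma'}\otimes\mathbf C=\mathbf W$. Write $\mathbf N=\widehat M_\nu\otimes V_\Gamma$.

**Linearity of $\iota$.** By construction, $\iota$ intertwines $\mathbf P$ and $e^{\pm b}$. Fix $l$, put $j=\nu+l$, and for $u\in\mathbf V^0[z^{\pm1}]$ consider
$$\Theta_u=Y(u,z)\iota-\iota Y(u,z)\quad\text{on }\mathbf M_\nu^l.$$
Split $z^{-j}\xi(z)=\eta_++\eta_-$ into its regular and polar parts. The Jacobi identity gives
$$\Theta_{\Xi u}=\eta_+\Theta_u+\Theta_u\eta_-,\qquad\Xi=\operatorname{Res}_{z_0}z_0^{-1}(z+z_0)^{-j}Y(\tau\xi,z_0).$$
The operator $\Xi$ is a combination of the commuting modes $\xi_{(i)}$ with $i\ge-1$. Those with $i\geq 0$ lower the degree in $b$. By Lemma 5.1, $\Xi^mu\in\mathbf P[z^{\pm1}]$ for large $m$, so $\Theta_{\Xi^mu}=0$.

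On the other hand, $\eta_+$ is invertible on the target and $\eta_-$ is locally nilpotent on the source. If $\eta_+\Theta+\Theta\eta_-=0$, then
$$\Theta v=(-\eta_+)^{-i}\Theta\eta_-^iv=0\qquad(i\gg0).$$
Hence $\Theta_u=0$, and $\iota$ is $\mathbf V$-linear.

**Parts (a) and (b).** The claims on the kernel, image and cokernel follow from the definition of $\mathbf N$. Since $c_{(0)}=NJ_{(0)}+\beta_{(0)}$, equation (5.2) gives the value of $J_{(0)}-h$ on the image. This operator commutes with $W$, so it has that value everywhere. This proves (a).

If $M$ is already a $W$-module, then $\mathbf M$ is a sum of copies of the deformed vacuum module of $V_{\Gamma'}$. So $c_{(0)}+\chi_0(A_0)$ is semisimple with integral eigenvalues. On each eigenspace of $J_{(0)}-h$, the field $\xi(z)$ already has the factorized form above. Hence $\iota$ is bijective and intertwines $\xi^{-1}$. By Lemma 5.1 it is $W$-linear. This proves (b).

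**Part (c).** Choose also a localization along $-h$, with data $N^-,\alpha^-$ and filtration $M^-_\nu$. Since $M$ is finitely generated, $M=M_{\nu_0}=M^-_{\nu_1}$ for some $\nu_0,\nu_1$.

Let $0\ne v\in M_\nu$ have charge $q$, and let $n=mN=m'N^-$ tend to infinity. Apply $\xi(z)^m$ to $v\otimes\mathbf 1$. Since $\eta_-$ is nilpotent on this vector, we get the first of the estimates
$$o(e^{m\alpha},v)\ge n(\nu/N+q)-O(1),\qquad o(e^{m'\alpha^-},v)\ge n(\nu_1/N^--q)-O(1).$$
The second follows in the same way.

The two lattice vectors lie in $V$ and have bounded $n$-depth and $(-n)$-depth respectively. By Corollary 3.2, their leading product $u_n\ne0$ has bounded weight. By Lemma 2.3(a),
$$o(u_n,v)\ge n(\nu/N+\nu_1/N^-)-O(1).$$
The left side is bounded above, because $u\mapsto Y(u,z)v$ is injective on each of the finitely many relevant finite-dimensional homogeneous spaces. Hence $\nu\le-\nu_1N/N^-$. ∎

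## 6. Reduction to regular singularities

### 6.1 One localization

Let $h_1,\dots,h_t$ be cocharacters forming a basis of $\mathfrak t$. By Proposition 3.8, there is a tower
$$V=W^{(0)}\subset W^{(1)}\subset\dots\subset W^{(t)},\tag{6.1}$$
where $W^{(i)}$ is a localization of $W^{(i-1)}$ along $h_i$. Let $J^i$ and $\kappa_i$ be the data of Section 5 for this step.

The identity $J^i_{(0)}=h_i$ persists in all later algebras. Indeed, a derivation of a localization that vanishes on the smaller algebra kills $\xi$, hence $\xi^{-1}$, and is zero by Lemma 5.1. In particular, $\mathfrak t$ is inner on $W^{(t)}$. Let $\Sigma,\Sigma_0$ be the sets of Lemma 4.2 for this algebra.

On a graded twisted module put $H=L_r+A_r$, where $A_r$ acts through the grading.

**Lemma 6.1.** *Let $M\in\mathcal C_A(W^{(i)})$ be graded, and suppose $J^j_{(0)}-h_j$ acts by a scalar $\theta_j$ for each $j\le i$. Then $H$ is locally finite. Each eigenvalue lies in $\Sigma-\theta(A_r)$ for some $\theta\in\mathfrak t^*$ with*
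$$\theta(h_j)=\theta_j\quad(j\le i),\qquad\theta(h_j)\in\kappa_j+\mathbb Q\quad(j>i).$$

*Proof.* For $i=t$ this is Lemma 4.2. Use descending induction on $i$. We may assume that $M$ is finitely generated. By Proposition 5.2, it has a finite filtration whose layers embed in graded $W^{(i+1)}$-modules and generate them. On these modules the scalars $\theta_j$ are unchanged, and $J^{i+1}_{(0)}-h_{i+1}$ is a scalar in $\kappa_{i+1}+\mathbb Q$. ∎

**Theorem 6.2.** *Let $W$ be a localization of $V$ along $h$, and extend it to a tower (6.1) with $h_1=h$. Assume one of the following:*

*(i) $r\ge1$, and every character of $T$ that vanishes on $A_r$ vanishes on $h$.*

*(ii) $r=0$, and $\chi(A_0)\notin\Sigma_0-\Sigma_0$ for every $\chi\in X^*(T)\otimes\mathbb Q$ with $\chi(h)\ne0$.*

*Then restriction $\mathcal C_A(W)\to\mathcal C_A(V)$ is an isomorphism of categories.*

*Proof.* First let $M\in\mathcal C_A(V)$ be graded. By Lemmas 6.1 and 2.2, it is the direct sum of its blocks. Fix one eigenvalue of $H$, taken modulo $\mathbb Z$ in case (ii), and suppose that $M$ lies in this block.

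If $M_\nu\ne M_{\nu+1}$, then $\widehat M_\nu$ is nonzero. It lies in the same block, since it is generated by the image of $M_\nu$. By Lemma 6.1, the eigenvalue belongs to $\Sigma-\theta(A_r)$ for some $\theta$ with $\theta(h)=\kappa+\nu/N$.

Any two such $\theta$ differ by a rational character. Either hypothesis implies that this character vanishes on $h$. Thus the block determines $\nu$.

Apply Proposition 5.2(c) to finitely generated submodules. Every graded module in this block then satisfies
$$M=M_\nu,\qquad M_{\nu+1}=0.$$
So $\iota:M\to\widehat M_\nu$ is injective. Its cokernel $Q$ lies in the same block and satisfies $Q=Q_{\nu+1}$, so $Q=0$. Hence $M$ has a functorial graded $W$-structure. It is unique by Proposition 5.2(b).

Now let $M$ be arbitrary. Form the graded module $\widetilde M=M\otimes\mathbb C[X^*(T)]$, on which a vector $u$ of $T$-weight $\chi$ acts by $Y(u,z)\otimes e^\chi$. The operators $1\otimes e^\chi$ are graded $V$-maps to shifts of $\widetilde M$. By uniqueness and functoriality they are $W$-linear.

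Therefore $M=\widetilde M/\sum_\chi(e^\chi-1)\widetilde M$ inherits a functorial $W$-structure. If $M$ already has one, then so does $\widetilde M$, and the construction recovers it. ∎

### 6.2 Main theorem

**Theorem 6.3.** *Let $A$ be as in (1.1), with exponential torus $S$. There is a simple $C_2$-cofinite conformal extension $W\supset V$, with a compatible $T$-action in which $S$ is inner, such that restriction and $\Delta$-deformation give equivalences*
$$\mathcal C_A(V)\simeq\mathcal C_A(W)\simeq\mathcal C_{A_0/z}(W)\simeq\mathcal C_{(A_0+x)/z}(V).$$
*The last one holds for all $x\in\mathfrak s$ outside countably many affine hyperplanes.*

*Proof.* Let $\mathfrak s_j$ be the smallest rational subspace containing $A_j,\dots,A_r$. Choose the basis $h_1,\dots,h_t$ adapted to the flag
$$\mathfrak s_r\subset\dots\subset\mathfrak s_1=\mathfrak s\subset\mathfrak t.$$
Put $W=W^{(s)}$ in (6.1), where $s=\dim\mathfrak s$.

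Fix $i\le s$. Let $\pi$ be the projection of $\mathfrak t$ that kills $h_1,\dots,h_{i-1}$ and fixes the other basis vectors. Its kernel is inner on $W^{(i-1)}$ and $W^{(i)}$, with the same currents. By Lemma 4.1, we may replace $A$ by $\pi A$ when studying restriction between these two algebras.

Let $j$ be the largest index with $\pi A_j\ne0$. Then $j\ge1$ and $h_i\in\mathfrak s_j$. If a character $\chi$ kills $\pi A_j$, the rational form $\chi\pi$ kills $A_j,\dots,A_r$, hence all of $\mathfrak s_j$. Thus $\chi(h_i)=0$, and Theorem 6.2(i) applies. Composing these steps gives the first equivalence. The second is Lemma 4.1.

That lemma also gives $\mathcal C_{A_0/z}(W)\simeq\mathcal C_{(A_0+x)/z}(W)$ for every $x\in\mathfrak s$. Apply Theorem 6.2(ii) to each of the first $s$ steps. A rational character with $\chi(h_i)\ne0$ is nonzero on $\mathfrak s$. So the hypotheses exclude only countably many affine hyperplanes of values of $x$. ∎

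### 6.3 Structure as a Virasoro module

The universal Whittaker module of order $r$, at a given central charge, is induced from a character of $\mathrm{Vir}^{\ge r}=\langle L_n:n\ge r\rangle$. By [LGZ11, Theorem 7], it is simple if this character is nonzero on $L_{2r}$.

Let $k$ be the form (4.1) of $W^{(t)}$. By Lemma 4.3, it takes positive rational values on nonzero cocharacters.

**Corollary 6.4.** *Let $r\ge1$. On every $M\in\mathcal C_A(V)$, the Lie algebra $\mathrm{Vir}^{\ge r}$ acts locally finitely, and the only eigenvalue of $L_{2r}$ is $\frac12k(A_r,A_r)$. If this number is nonzero, $M$ has an exhaustive well-ordered filtration whose layers are simple universal Whittaker modules of order $r$.*

*Proof.* The module $M$ is a quotient of the graded module $\widetilde M$. Apply Lemma 6.1 with $r$ replaced by any $n\ge r$, setting the additional coefficients of $A$ to zero. Each $L_n$ is locally finite, and (4.2) gives the eigenvalue of $L_{2r}$.

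By the PBW theorem, $U(\mathrm{Vir}^{\ge r})v$ is finite-dimensional for every $v$. The action on it factors through a solvable Lie algebra. By Lie's theorem, every nonzero Virasoro quotient of $M$ contains a Whittaker vector. This vector generates a simple universal Whittaker module, and the filtration follows by transfinite induction. ∎

**Example 6.5.** For the triplet algebra, Example 3.5 gives $W=V_{\mathbb Z\alpha}$ and $k(h,h)=1/2p$. At $p=2$, the irregular term $A_1=\operatorname{diag}(a,-a)$ acts as $2ah$. Corollary 6.4 gives $L_2=a^2/2$ on Whittaker vectors, which is the value computed in [FL24].
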